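\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tri}{tri}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Curvature pinching of complete Ricci expanders]{Curvature pinching of complete gradient expanding Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complete three-dimensional gradient expanding Ricci soliton with nonnegative scalar curvature has nonnegative sectional curvature. No asymptotic cone, curvature bound or properness of the potential is assumed, and the hypothesis can be relaxed to the sharp condition $R\geq -o(r^{-2})$. The statement is false for non-gradient expanders. In higher dimensions, we show that a complete gradient expander with $|W|\leq\varepsilon(n)R$ has nonnegative curvature operator, and that one with nonnegative isotropic curvature has $2$-nonnegative Ricci curvature. The main tool is a Liouville theorem which replaces hypotheses at infinity by algebraic conditions on the curvature tensor.
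\end{abstract}

\maketitle

\section{Introduction}

A {\it gradient expanding Ricci soliton}, or {\it gradient expander}, is a connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that, after scaling,
\begin{equation}\label{eq:soliton}
Rc+\na^2f=-\tfrac12 g .
\end{equation}
Expanders generate immortal self-similar Ricci flows, and they model flows which come out of cones. We write $Rm$, $W$ and $R$ for the Riemann, Weyl and scalar curvatures, and $r$ for the distance from a fixed point.

By the Hamilton--Ivey estimate \cite{Ha95,Ivey}, in the local form due to B.-L. Chen \cite{Chen}, complete shrinking and steady solitons in dimension three have nonnegative sectional curvature. Z.-H. Zhang \cite{Zhang} extended this to locally conformally flat shrinkers. These arguments need an ancient flow, and the conclusion fails for Bryant's negatively curved expanders \cite{Bryant}. The natural question for expanders is therefore whether $R\geq0$ forces nonnegative sectional curvature in dimension three.

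The earlier answers require control at infinity. Chan, Ma and Zhang \cite{CMZ} proved that a complete non-compact three-dimensional gradient expander with
\[
-o(r^{-2})\leq R\leq o(r^{-1})
\]
is flat or positively curved. Cao and Xie \cite{CX} gave a different proof for expanders asymptotic to a smooth cone of positive scalar curvature, and obtained several higher-dimensional pinching theorems in that class. For bounded nonnegative $R$, Chan \cite{Chan} proved $|Rm|\leq C\sqrt R$ in dimension three. Recent pinching and uniqueness results of Chan, Lavoyer and Lee \cite{CLL} concern weakly PIC1 expanders, which in dimension three means that $Rc\geq0$ is assumed. Decay hypotheses are a real restriction: they exclude the product of a line with a non-flat two-dimensional expander, and even positively curved expanders can have exotic curvature decay \cite{CL}.

Our main result answers the question in general.

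\begin{thm}\label{thm:3D}
Let $(M^3,g,f)$ be a complete non-compact gradient expanding Ricci soliton. Suppose that $R\geq0$ or, more generally, that
\begin{equation}\label{eq:liminf}
\liminf_{x\to\infty}\ r^2R\geq0 .
\end{equation}
Then $(M^3,g)$ has nonnegative sectional curvature. Moreover, it is diffeomorphic to $\R^3$, its curvature is bounded, and one of the following holds:
\begin{itemize}
\item[(a)] it is flat;
\item[(b)] it is the product of a line and a positively curved two-dimensional gradient expander;
\item[(c)] it has positive sectional curvature.
\end{itemize}
\end{thm}

\begin{rmk}
The curvature does not decay in case (b), so Theorem \ref{thm:3D} contains both \cite[Theorem 1.1]{CX} and the result of \cite{CMZ}. Condition \eqref{eq:liminf} is clearly necessary. As observed in \cite{CMZ}, Bryant's examples show that $R\geq-O(r^{-2})$ is not enough.
\end{rmk}

The gradient assumption cannot be removed, in contrast to the shrinking and steady cases.

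\begin{thm}\label{thm:example}
There is a complete metric $g$ on $\R^3$, with bounded curvature and $R>0$, such that $Rc+\frac12L_Yg=-\frac12g$ for some vector field $Y$ and $Rc$ has a negative eigenvalue at some point.
\end{thm}

In higher dimensions, the expanders of Feldman, Ilmanen and Knopf \cite{FIK} include examples with $R>0$ and Ricci curvature of mixed sign; see \cite{CMZ}. Theorem \ref{thm:3D} does extend if the Weyl tensor is small relative to $R$.

\begin{thm}\label{thm:Weyl}
Let $(M^n,g,f)$, $n\geq4$, be a complete non-compact gradient expanding Ricci soliton.
\begin{itemize}
\item[(a)] If $W\equiv0$ and \eqref{eq:liminf} holds, then $(M^n,g)$ is flat or has positive curvature operator.
\item[(b)] There is $\varepsilon(n)>0$ such that $|W|\leq\varepsilon(n)R$ on $M$ implies that the curvature operator is nonnegative.
\end{itemize}
\end{thm}

A step in these proofs is the following estimate, which needs no smallness.

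\begin{thm}\label{thm:RmR}
Let $(M^n,g,f)$, $n\geq3$, be a complete gradient expanding Ricci soliton with $|W|\leq\Lambda R$ for some $\Lambda>0$. Then $|Rm|\leq C(n,\Lambda)R$.
\end{thm}

The method also applies to other curvature conditions.

\begin{thm}\label{thm:PIC}
Let $(M^n,g,f)$, $n\geq4$, be a complete gradient expanding Ricci soliton.
\begin{itemize}
\item[(a)] If its isotropic curvature is nonnegative, then its Ricci curvature is $2$-nonnegative.
\item[(b)] If its curvature operator is $2$-nonnegative, then its curvature operator is nonnegative.
\end{itemize}
\end{thm}

\begin{rmk}
For asymptotically conical expanders, under curvature assumptions on the cone, Theorems \ref{thm:Weyl}(a) and \ref{thm:PIC} are due to Cao and Xie \cite[Theorems 1.2, 1.4 and 5.1]{CX}.
\end{rmk}

As in \cite{CMZ,CX}, we study the ratio $P=Rm/R$. The maximum principle prevents its least eigenvalue from attaining a negative minimum, and the difficulty is an infimum at infinity. We handle it with the identity $\operatorname{div}(e^{-f}Rm)=0$. Where $P$ is far from every curvature tensor with a null direction, this identity bounds $|\na\log(Re^{-f})|$ by a multiple of $|\na P|$. The resulting gradient term allows a comparison with $e^f+\epsilon$ on any complete expander. So only curvature tensors with a null direction need to be examined, and they take over the role of the asymptotic cone.

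Some of the ingredients have well-known precedents. Munteanu and Wang \cite{MW} used the same identity to estimate the curvature of shrinkers. Our gradient term is analogous to the one Huisken \cite{Huisken} extracted from the Codazzi equations. Normalized squared curvature norms were applied to solitons by Ni and Wallach \cite{NW}, and barriers built from $f$ and $e^f$ were used on expanders by Deruelle \cite{Deruelle} and Chan \cite{Chan}.

\medskip
\noindent{\bf Organization of the Paper.} Section \ref{sec:pre} recalls standard facts. In Section \ref{sec:general} we prove the Liouville theorem, Theorem \ref{thm:RmR} and a general pinching lemma. Theorems \ref{thm:3D} and \ref{thm:Weyl} are proved in Section \ref{sec:Weyl}, and Theorems \ref{thm:PIC} and \ref{thm:example} in Section \ref{sec:further}. The Appendix contains an algebraic lemma needed only for Theorem \ref{thm:Weyl}(b).

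\section{Preliminaries}\label{sec:pre}

Throughout, $n\geq3$ and $(M^n,g,f)$ is a complete solution of \eqref{eq:soliton}.

\subsection{Algebraic curvature tensors}
We regard an algebraic curvature tensor $S$ on $\R^n$ also as a symmetric operator on $\wedge^2\R^n=\mathfrak{so}(n)$. The basis $\{e_i\wedge e_j\}_{i<j}$ is orthonormal, and the diagonal entries of $S$ are the sectional curvatures $K_{ij}=S_{ijij}$. We denote by $|S|$ the norm of $S$ as a $4$-tensor.

Let $A,B,C$ be symmetric operators on $\mathfrak{so}(n)$, with eigenvalues $A_\alpha,B_\beta,C_\gamma$ and orthonormal eigenbases $\phi_\alpha,\psi_\beta,\chi_\gamma$. Set
\[
\tri(A,B,C)=\tfrac12\sum_{\alpha,\beta,\gamma}A_\alpha B_\beta C_\gamma\la[\phi_\alpha,\psi_\beta],\chi_\gamma\ra^2 .
\]
This is a symmetric $O(n)$-invariant trilinear form, nonnegative on nonnegative operators. Hamilton's reaction term is $Q(S)=2(S^2+S^\sharp)$, where $\tr(AS^\sharp)=\tri(A,S,S)$; see \cite{Ha86,BW}. It satisfies
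\begin{equation}\label{eq:traceQ}
Rc(Q(S))_{ik}=2S_{ijkl}Rc(S)_{jl},\qquad R(Q(S))=2|Rc(S)|^2 .
\end{equation}
If $S$ is diagonal in the basis $\{e_i\wedge e_j\}$, then so is $Q(S)$, and
\begin{equation}\label{eq:diagQ}
Q(S)_{1212}=2K_{12}^2+2\sum_{j\geq3}K_{1j}K_{2j}.
\end{equation}
When $R(S)=1$, we put
\[
V(S)=Q(S)-2|Rc(S)|^2S,\qquad\text{so that } R(V(S))=0 .
\]

\begin{defn}
A unit vector $e$ is a {\it null vector} of $S$ if $S(\cdot,\cdot,\cdot,e)=0$. We set
\[
\kappa(S)=\min_{|e|=1}|S(\cdot,\cdot,\cdot,e)| .
\]
We call $S$ {\it cylindrical} if it is a multiple of the orthogonal projection onto $\wedge^2(e^\perp)$ for some unit vector $e$.
\end{defn}

If $W(S)=0$ and $\{e_i\}$ is an eigenbasis of $Rc(S)$, then $S$ is diagonal and $K_{ij}=a_i+a_j$, where the $a_i$ are the eigenvalues of the Schouten tensor. A null vector can be taken as $e_1$, and then $a_j=-a_1$ for all $j\geq2$. This gives the following fact.

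\begin{lem}\label{lem:null}
If $W(S)=0$ and $\kappa(S)=0$, then $S$ is cylindrical. In particular, $S\geq0$ if $R(S)>0$, and $S=0$ if $R(S)=0$.
\end{lem}

\subsection{Basic identities for gradient expanders}
Let $\Delta_f=\Delta-\na f\cdot\na$. After adding a constant to $f$, we have the standard identities (see \cite{Chan,CX})
\begin{gather}
R+|\na f|^2=-f,\qquad \Delta f=-R-\tfrac n2,\qquad \Delta_fe^f=-\left(R+\tfrac n2\right)e^f,\label{eq:f}\\
\Delta_fR=-R-2|Rc|^2,\qquad \Delta_fRm=-Rm-Q(Rm),\label{eq:R}\\
\na_lR_{ijkl}=R_{ijkl}\na_lf.\label{eq:div}
\end{gather}
Suppose that $R\geq0$. Then \eqref{eq:f} shows that $M$ is non-compact and that $|\na f|\leq\sqrt{-f}\leq r/2+C$. If $R$ vanishes somewhere, then \eqref{eq:R} and the strong maximum principle give $Rc\equiv0$. In that case $\na^2f=-g/2$, and $M$ is Euclidean space.

When $R>0$, we use the notation
\[
P=\frac{Rm}{R},\qquad a=\frac{|Rc|^2}{R^2},\qquad F=f-2\log R,\qquad X=\na\log R-\na f .
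\]
By \eqref{eq:R},
\begin{equation}\label{eq:P}
\Delta_FP=-R\,V(P),\qquad \Delta_F|P|^2=2|\na P|^2-2R\la P,V(P)\ra .
\end{equation}
By \eqref{eq:div}, we have $\na_lP_{ijkl}=-P_{ijkl}X_l$. Hence
\begin{equation}\label{eq:key}
\kappa(P)^2|X|^2\leq n|\na P|^2 .
\end{equation}

\subsection{Barriers}
We say that a continuous function $w$ satisfies $\Delta_fw\geq H(p,w,\na w)$ at $p$ {\it in the barrier sense} if some smooth $\underline w\leq w$, defined near $p$ with $\underline w(p)=w(p)$, satisfies this inequality at $p$. Then every smooth $\psi\geq w$ defined near $p$ with $\psi(p)=w(p)$ also satisfies it at $p$, because $\psi-\underline w$ has a local minimum there. The same convention applies to $\Delta_F$.

\begin{lem}[cf. \cite{Calabi,WW}]\label{lem:gamma}
Suppose that $R\geq0$, and let $\gamma=\log(1+r^2)$. There is $C_0\geq1$ such that near any point $p$ there is a smooth function $\bar\gamma\geq\gamma$ satisfying, at $p$,
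\[
\bar\gamma=\gamma,\qquad|\na\bar\gamma|\leq1,\qquad|\na f||\na\bar\gamma|\leq C_0,\qquad\Delta_f\bar\gamma\leq C_0 .
\]
\end{lem}

\begin{proof}
Fix a small $r_0>0$. If $r(p)\leq2r_0$, take $\bar\gamma=\gamma$. Otherwise let $\sigma$ be a unit-speed minimizing geodesic from the base point to $p$. The function $\bar r=r_0+d(\sigma(r_0),\cdot)\geq r$ is smooth near $\sigma((r_0,r(p)])$. Along $\sigma$, the Bochner formula gives
\[
(\Delta_f\bar r)'=-|\na^2\bar r|^2-(Rc+\na^2f)(\sigma',\sigma')\leq\tfrac12 .
\]
At $\sigma(2r_0)$, the function $\Delta_f\bar r$ is bounded independently of $p$. So $\Delta_f\bar r\leq C+r/2$ at $p$, and $\bar\gamma=\log(1+\bar r^2)$ has the required properties.
\end{proof}

\section{A Liouville theorem and a general lemma}\label{sec:general}

\subsection{The Liouville theorem}

\begin{prop}\label{prop:Liouville}
Suppose that $R\geq0$. Let $w\geq0$ be a continuous function on $M$ such that, for some $\delta>0$,
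\begin{equation}\label{eq:w}
\frac{\Delta_fw}{w}\geq-1+\delta\left(|\na\log w-\na f|^2+R+w\right)
\end{equation}
on $\{w>0\}$ in the barrier sense. Then $w\equiv0$.
\end{prop}

\begin{proof}
We may assume $\delta\leq1$. Suppose that $w\not\equiv0$.

\smallskip
\noindent{\bf Step 1: $w$ is bounded.}
For large $k$, the compactly supported function $(k-\gamma)_+^2w$ has a positive maximum $m_k$ at some point $p$. The function $\psi=m_k(k-\bar\gamma)^{-2}$ touches $w$ from above at $p$. Thus, at $p$,
\[
-1+\delta w\leq\frac{\Delta_f\psi}{\psi}\leq\frac{2C_0}{k-\gamma}+\frac6{(k-\gamma)^2}.
\]
It follows that $\delta m_k\leq k^2+2C_0k+6$. Dividing by $k^2$ and letting $k\to\infty$, we get $w\leq1/\delta$ on $M$.

\smallskip
\noindent{\bf Step 2: Comparison with $e^f+\epsilon$.}
Let $\tau=1/(24C_0)$ and $\epsilon>0$. By Step 1, the function $w\,(e^f+\epsilon)^{-1}e^{-\tau\gamma}$ tends to zero at infinity. So it has a positive maximum $m$ at some point $p$, and
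\[
\psi=m(e^f+\epsilon)e^{\tau\bar\gamma}
\]
touches $w$ from above at $p$. Put $\theta=\epsilon/(e^{f(p)}+\epsilon)\in(0,1)$. By \eqref{eq:f} and Lemma \ref{lem:gamma}, at $p$ we have
\begin{align*}
\frac{\Delta_f\psi}{\psi}
&=-(1-\theta)\left(R+\tfrac n2\right)+2\tau(1-\theta)\la\na f,\na\bar\gamma\ra+\tau\Delta_f\bar\gamma+\tau^2|\na\bar\gamma|^2\\
&\leq-(1-\theta)\tfrac n2+4C_0\tau
\end{align*}
and
\[
|\na\log\psi-\na f|^2=|\tau\na\bar\gamma-\theta\na f|^2\geq\theta^2|\na f|^2-2C_0\tau .
\]
Therefore \eqref{eq:w} gives
\[
(1-\theta)\tfrac n2+\delta\left(\theta^2|\na f|^2+R\right)\leq1+6C_0\tau=\tfrac54 .
\]
Both terms on the left are nonnegative. Since $n\geq3$, the first forces $\theta\geq1/6$, that is, $e^{f(p)}\leq5\epsilon$. The second then gives
\[
-f(p)=(|\na f|^2+R)(p)\leq45/\delta .
\]
Hence $e^{-45/\delta}\leq5\epsilon$, which is false for small $\epsilon$.
\end{proof}

We will use the proposition in the following form.

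\begin{lem}\label{lem:ratio}
Suppose that $R>0$. Let $y\geq0$ be a continuous function on $M$ such that, for some $\delta>0$,
\begin{equation}\label{eq:y}
\frac{\Delta_Fy}{y}\geq2aR+\delta\left(|X|^2+|\na\log y|^2+R+Ry\right)
\end{equation}
on $\{y>0\}$ in the barrier sense. Then $y\equiv0$.
\end{lem}

\begin{proof}
For $w=Ry$, and likewise for the barriers, we have
\[
\frac{\Delta_fw}{w}=-1-2aR+\frac{\Delta_Fy}{y},\qquad \na\log w-\na f=X+\na\log y .
\]
So \eqref{eq:w} holds with $\delta/2$ in place of $\delta$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:RmR}}

\begin{proof}
We may assume $R>0$. Let $z=|P|^2$. We claim that there are $z_0\geq1$ and $c>0$, depending only on $n$ and $\Lambda$, such that wherever $z\geq z_0$,
\begin{equation}\label{eq:z0}
a\geq z/8,\qquad 2|\la P,Q(P)\ra|\leq az,\qquad\kappa(P)^2\geq ncz .
\end{equation}
The first inequality follows from $z\leq\Lambda^2+\frac4{n-2}a$. The second then follows from $|\la P,Q(P)\ra|\leq C(n)z^{3/2}$. If the third failed for all $z_0$ and $c$, there would be tensors $S_k$ with $R(S_k)=1$, $|W(S_k)|\leq\Lambda$, $|S_k|\to\infty$ and $\kappa(S_k)/|S_k|\to0$. A limit of $S_k/|S_k|$ would be a unit tensor with $W=0$, $R=0$ and $\kappa=0$, contrary to Lemma \ref{lem:null}.

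By \eqref{eq:P}, \eqref{eq:key} and \eqref{eq:z0}, on $\{z\geq z_0\}$ we have
\[
\Delta_Fz\geq2|\na P|^2+3aRz,\qquad|\na P|^2\geq cz|X|^2,\qquad|\na P|^2\geq\frac{|\na z|^2}{4z}.
\]
Let $y=\phi(z)$, where $\phi(z)=(z-z_0)_+^2/z$. For $z>z_0$,
\[
\phi'\geq\frac\phi z,\qquad
\frac{\phi'}{4z}+\phi''=\frac{z^2+7z_0^2}{4z^3}\geq\frac{(z+z_0)^2}{8z^3}=\frac{(\phi')^2}{8\phi}.
\]
Hence, on $\{y>0\}$,
\begin{align*}
\Delta_Fy&\geq\phi'|\na P|^2+\Big(\frac{\phi'}{4z}+\phi''\Big)|\na z|^2+3aRz\phi'\\
&\geq y\left(c|X|^2+\tfrac18|\na\log y|^2+3aR\right).
\end{align*}
Since $a\geq z/8\geq(1+y)/16$ there, \eqref{eq:y} holds. Lemma \ref{lem:ratio} gives $y\equiv0$, so $|Rm|^2\leq z_0R^2$.
\end{proof}

\subsection{A general lemma}
Let $\cK$ be a compact $O(n)$-invariant set of algebraic curvature tensors of scalar curvature $1$. Let $\cL$ be a compact $O(n)$-invariant set of linear functionals on algebraic curvature tensors, and put $u(S)=\min_{\ell\in\cL}\ell(S)$.

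\begin{defn}
The pair $(\cK,\cL)$ is {\it admissible} if every $S\in\cK$ with $u(S)<0$ satisfies:
\begin{itemize}
\item[(i)] $S$ has no null vector;
\item[(ii)] $\ell(V(S))>0$ for every $\ell\in\cL$ with $\ell(S)=u(S)$.
\end{itemize}
\end{defn}

Note that (ii) holds if $\ell(Q(S))\geq0$ for these $\ell$. The next lemma is a counterpart of \cite[Lemma 5.1]{CX}, with (i) in place of the condition at infinity.

\begin{lem}\label{lem:general}
Let $(\cK,\cL)$ be admissible. If $R>0$ and $P\in\cK$ at every point of $M$, then $u(P)\geq0$ on $M$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. By compactness, there is $c>0$ such that
\[
\kappa(S)^2\geq nc\quad\text{and}\quad\ell(V(S))\geq2c
\]
whenever $S\in\cK$, $\ell\in\cL$ and $\ell(S)=u(S)\leq-\epsilon$. Choose $\eta\in(0,1)$ so small that $\eta|S|^2\leq\epsilon$ and $2\eta|\la S,V(S)\ra|\leq c$ on $\cK$. Set
\[
s=-u(P)+\eta|P|^2-2\epsilon .
\]

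Suppose that $s(p)>0$, so that $u(P)<-\epsilon$ at $p$. Choose $\ell\in\cL$ with $\ell(P)=u(P)$ at $p$, and extend it by parallel transport along radial geodesics. Then $\underline s=-\ell(P)+\eta|P|^2-2\epsilon$ touches $s$ from below at $p$. Since $\na\ell=0$ and $\Delta\ell=0$ at $p$, equations \eqref{eq:P} and \eqref{eq:key} give, at $p$,
\[
\Delta_F\underline s=R\,\ell(V(P))+2\eta|\na P|^2-2\eta R\la P,V(P)\ra\geq\eta c\left(R+|X|^2\right).
\]

As $\cK$ is compact, there is $C>0$ with $s\leq C$ and $a\leq C$ on $M$. For $m\geq2$, the function $y=(s_+/C)^m\leq1$ satisfies
\[
\frac{\Delta_Fy}{y}\geq\frac{m\eta c}{C}\left(R+|X|^2\right)+\frac12|\na\log y|^2
\]
on $\{y>0\}$ in the barrier sense. If $m\eta c/C\geq2C+1$, this implies \eqref{eq:y} with $\delta=1/2$. So $y\equiv0$, and hence $u(P)\geq-2\epsilon$. Now let $\epsilon\to0$.
\end{proof}

\section{Curvature pinching for Ricci expanders with vanishing or small Weyl tensor}\label{sec:Weyl}

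\subsection{The sign of the scalar curvature}
The following result was proved by Chan \cite{Chan} when $R$ is bounded and $f$ is proper.

\begin{prop}\label{prop:scalar}
If $M^n$, $n\geq3$, is non-compact and \eqref{eq:liminf} holds, then $R\geq0$.
\end{prop}

\begin{proof}
Suppose not. By \eqref{eq:liminf}, $R$ attains a negative minimum. Let $h=R+n/2$. From \eqref{eq:R},
\[
\Delta_fh\leq-R-\tfrac2nR^2=-\tfrac2nRh .
\]
Evaluating at the minimum gives $h\geq0$ on $M$, and so $\Delta_fh\leq h$. By \eqref{eq:liminf}, $h\not\equiv0$. The strong maximum principle now gives $\beta:=\min h>0$.

Let $v=n/2-f=h+|\na f|^2$. Then $v\geq\beta$, $\Delta_fv=v$ and $|\na v|^2\leq v$. In particular, $v\leq C(1+r^2)$. The function $\chi=v^{-1}+3v^{-2}$ satisfies
\[
(\Delta_f+1)\chi\leq(18-v)v^{-3}\leq C_1e^f
\]
for some constant $C_1>0$, since the middle term is bounded and is negative for $v>18$.

For $\epsilon>0$, let $b=e^f+\epsilon\chi$. Since $b\geq\epsilon/(C(1+r^2))$, condition \eqref{eq:liminf} implies that $-R/b$ attains a positive maximum $m$ at some point $p$. Then $R+mb\geq0$, with equality at $p$. At this point $R^2=-Rmb\geq-Rme^f$, and so
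\begin{align*}
0\leq(\Delta_f+1)(R+mb)&\leq-\tfrac2nR^2+me^f\left(1-R-\tfrac n2+C_1\epsilon\right)\\
&\leq me^f\left(-\left(1-\tfrac2n\right)h+C_1\epsilon\right).
\end{align*}
This is impossible if $C_1\epsilon<(1-2/n)\beta$.
\end{proof}

\subsection{Vanishing Weyl tensor}
We need the following inequality for the reaction term. Closely related computations appear in \cite{Zhang,CMZ,CX}.

\begin{lem}\label{lem:reaction}
Let $W(S)=0$ and $R(S)=1$. Suppose that $S$ is not cylindrical and that its least eigenvalue is $-x\leq0$. Then $V(S)$ is positive definite on the corresponding eigenspace.
\end{lem}

\begin{proof}
Write $K_{ij}=a_i+a_j$ with $a_1\leq\dots\leq a_n$, so that $x=-a_1-a_2$. Then $\sigma:=\sum a_i=\frac1{2(n-1)}$, and the Ricci eigenvalues are $\lambda_i=(n-2)a_i+\sigma$. Both $S$ and $V(S)$ are diagonal. So, up to relabeling equal $a_i$, it suffices to show that $D:=\frac12V(S)_{1212}>0$. By \eqref{eq:diagQ},
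\begin{align*}
D&=x^2+\sum_{j\geq3}(a_1+a_j)(a_2+a_j)+x|Rc|^2\\
&=(n-2)a_1a_2+\sum_{j\geq3}a_j^2+x\left(|Rc|^2-\sigma\right).
\end{align*}

\noindent{\bf Case 1: $a_2\leq0$.} Here $a_1a_2\geq0$, $a_n>0$ and $|Rc|^2\geq1/n>\sigma$. So $D>0$.

\smallskip
\noindent{\bf Case 2: $a_2>0$.} Substituting $a_1=-x-a_2$ gives
\[
D=\sum_{j\geq3}(a_j^2-a_2^2)+x\left(|Rc|^2-\lambda_2\right).
\]
Let $d=\sum_{j\geq3}(a_j-a_2)\geq0$. Then $\lambda_1=d-(n-1)x$ and $\lambda_2=2(n-2)a_2+d-x$. Since $|Rc|^2-\lambda_2=\sum_i\lambda_i(\lambda_i-\lambda_2)$, we get
\begin{align*}
\frac{|Rc|^2-\lambda_2}{n-2}&=-\lambda_1(2a_2+x)+\sum_{j\geq3}\lambda_j(a_j-a_2)\\
&\geq\big((n-1)x-d\big)(2a_2+x)+(2a_2+d-x)d\\
&=2(n-1)a_2x+(n-2)x^2+(x-d)^2 .
\end{align*}
Thus $D>0$ unless $x=0$ and $a_2=\dots=a_n$, in which case $S$ is cylindrical.
\end{proof}

With $C(n,1)$ as in Theorem \ref{thm:RmR}, define
\[
\cK_\varepsilon=\{S:\ R(S)=1,\ |W(S)|\leq\varepsilon,\ |S|\leq C(n,1)\},\qquad0\leq\varepsilon\leq1 .
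\]
For $\eta\geq0$, let $\cL_\eta$ consist of the functionals $S\mapsto\la S\omega,\omega\ra+\eta R(S)$, where $\omega$ is a unit $2$-form.

\begin{proof}[Proof of Theorems \ref{thm:3D} and \ref{thm:Weyl}(a)]
In both cases $W\equiv0$. By Proposition \ref{prop:scalar}, $R\geq0$. We may assume $R>0$, since otherwise $M$ is Euclidean space.

\smallskip
\noindent{\bf Part I: $Rm\geq0$.}
By Theorem \ref{thm:RmR}, $P\in\cK_0$ everywhere. The pair $(\cK_0,\cL_0)$ is admissible by Lemmas \ref{lem:null} and \ref{lem:reaction}. So Lemma \ref{lem:general} gives $Rm\geq0$.

\smallskip
\noindent{\bf Part II: Structure of $M$.}
The rest is standard. Since $\na^2(-f)\geq g/2$, the function $f$ is proper and has a single critical point $o$, and $M$ is diffeomorphic to $\R^n$. Every integral curve of $\na f$ converges to $o$, and $\la\na R,\na f\ra=2Rc(\na f,\na f)\geq0$. Hence $R\leq R(o)$, and the curvature is bounded.

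Suppose that $Rm$ has a nontrivial kernel at some point. By Hamilton's strong maximum principle \cite{Ha86}, applied to the self-similar flow, $\ker Rm$ is a parallel subbundle on which $Q(Rm)$ vanishes. By Lemma \ref{lem:reaction}, $P$ is cylindrical everywhere. Its null line field is then parallel, so de Rham's theorem gives $M=\R\times N$, where $N$ has pointwise constant positive sectional curvature. If $n=3$, restricting \eqref{eq:soliton} to $N$ gives case (b) of Theorem \ref{thm:3D}. If $n\geq4$, then $N$ is closed by the theorems of Schur and Myers, which is impossible since $M$ is contractible.
\end{proof}

\subsection{Small Weyl tensor}
Write $S=S_+-S_-$ for the decomposition of a symmetric operator into its positive and negative parts, and put $\|E\|^2=\tr E^2$.

\begin{proof}[Proof of Theorem \ref{thm:Weyl}(b)]
We apply Lemma \ref{lem:general} twice.

\smallskip
\noindent{\bf Step 1.} {\it For each $\eta>0$, the pair $(\cK_\varepsilon,\cL_\eta)$ is admissible if $\varepsilon$ is small.}

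Otherwise, letting $\varepsilon\to0$ and using $R(V(S))=0$, we obtain $S\in\cK_0$ with least eigenvalue at most $-\eta$ which has either a null vector or a unit lowest eigenvector $\omega$ with $\la V(S)\omega,\omega\ra\leq0$. This contradicts Lemma \ref{lem:null} or Lemma \ref{lem:reaction}.

\smallskip
\noindent{\bf Step 2.} {\it Let $\cK'_\eta=\{S\in\cK_\eta:S\geq-\eta I\}$, and let $\cL'$ consist of the functionals $S\mapsto\tr(ES)$ with $E\geq0$ and $\|E\|=1$. Then $(\cK'_\eta,\cL')$ is admissible for some $\eta=\eta(n)>0$.}

Here $u(S)<0$ exactly when $S_-\neq0$. In that case $u(S)=-\|S_-\|$, and the only minimizer is $E=S_-/\|S_-\|$. If the claim fails, there is a sequence $S_k\to S$ with $(S_k)_-\neq0$, along which either (i) always fails or (ii) always fails. The limit lies in $\cK_0$ and has least eigenvalue $0$.

Suppose that $S_k$ has a null vector $e_k$. We may assume $e_k\to e$. By Lemma \ref{lem:null}, $S$ is positive definite on $\wedge^2(e^\perp)$. So, for large $k$, $S_k$ is positive definite on $\wedge^2(e_k^\perp)$ and annihilates its orthogonal complement. This contradicts $(S_k)_-\neq0$.

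Suppose instead that $\tr(E_kV(S_k))\leq0$, where $E_k=(S_k)_-/\|(S_k)_-\|$. By Lemma \ref{lem:cylinder}, $S$ is not cylindrical. A subsequential limit $E\geq0$ of $E_k$ is nonzero and satisfies $\tr(ES)=0$, so its image lies in $\ker S$. Lemma \ref{lem:reaction} gives $\tr(EV(S))>0$, a contradiction.

\smallskip
Now take $\eta$ from Step 2, and then $\varepsilon=\varepsilon(n)\leq\eta$ from Step 1. If $|W|\leq\varepsilon R$ and $M$ is not flat, then $R>0$, and $P\in\cK_\varepsilon$ by Theorem \ref{thm:RmR}. Lemma \ref{lem:general} gives first $P\in\cK'_\eta$ and then $P\geq0$.
\end{proof}

\section{Further applications and a non-gradient example}\label{sec:further}

\subsection{The proof of Theorem \ref{thm:PIC}}
Recall that $S$ has nonnegative isotropic curvature if
\[
K_{13}+K_{14}+K_{23}+K_{24}-2S_{1234}\geq0
\]
for all orthonormal four-frames. The inequalities for $Q$ used below are known (see \cite{Brendle,LN} and the references in \cite[Section 5]{CX}). We include their proofs.

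\begin{proof}
(a) As functions of the frame, the isotropic curvatures lie in a fixed finite-dimensional space, and their mean is a positive multiple of $R$. Being nonnegative, they are bounded by $C(n)R$. Changing the sign of $e_4$, we get $|W_{1234}|=|R_{1234}|\leq C(n)R$ in every frame. A Weyl tensor with $W_{1234}=0$ in every frame is zero, so $|W|\leq C'(n)R$.

We may assume $R>0$. By Theorem \ref{thm:RmR}, $P$ lies in a compact invariant set $\cK$ of tensors with nonnegative isotropic curvature. Let $\cL$ consist of the functionals $Rc(e_1,e_1)+Rc(e_2,e_2)$ with $e_1,e_2$ orthonormal. Then $u=\lambda_1+\lambda_2$, where $\lambda_1\leq\dots\leq\lambda_n$ are the Ricci eigenvalues. By Lemma \ref{lem:general}, it suffices to show that $(\cK,\cL)$ is admissible.

If $e_n$ is a null vector of $S\in\cK$, the frames $(e_i,e_n,e_j,e_k)$ give $K_{ij}+K_{ik}\geq0$ for distinct $i,j,k<n$. Summing over $j,k$ gives $Rc(S)\geq0$. This proves (i).

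For (ii), suppose that $\lambda_1+\lambda_2<0$. A minimizing $\ell$ is given by the first two vectors of an ordered Ricci eigenbasis. For $j\geq3$, put
\[
k_j=K_{1j}+K_{2j},\qquad b_j=2\lambda_j-\lambda_1-\lambda_2\geq0 .
\]
Then $k_i+k_j\geq0$ for $i\neq j$, and \eqref{eq:traceQ} gives
\[
\ell(Q(S))=(\lambda_1+\lambda_2)^2+\sum_{j\geq3}k_jb_j .
\]
We show that the sum is nonnegative. If $n=4$, then $b_4-b_3=2(k_4-k_3)$, so the sum equals $\frac12(k_3+k_4)(b_3+b_4)+(k_4-k_3)^2$. If $n\geq5$, we may assume that some $k_i<0$. Then
\[
\sum_{j\geq3}k_jb_j\geq|k_i|\Big(\sum_{j\geq3}b_j-2b_i\Big)=|k_i|\big(2(R-2\lambda_i)-(n-2)(\lambda_1+\lambda_2)\big).
\]
Here $R-2\lambda_i\geq0$, because it is the scalar curvature of the restriction of $S$ to $e_i^\perp$, which has dimension at least four. This proves (ii).

(b) Again we may assume $R>0$. The set $\cK$ of $2$-nonnegative curvature operators of scalar curvature $1$ is compact. Let $S\in\cK$ have a negative eigenvalue, with unit eigenvector $\omega$. All its other eigenvalues are positive, so $S$ has no null vector. Since $\la[\omega,\cdot\,],\omega\ra=0$, only these positive eigenvalues contribute to $\la S^\sharp\omega,\omega\ra$. Hence $\la Q(S)\omega,\omega\ra\geq0$. So $(\cK,\cL_0)$ is admissible, and Lemma \ref{lem:general} applies.
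\end{proof}

\subsection{The proof of Theorem \ref{thm:example}}
We run the flow from a metric which is self-similar along a spiral. This way of producing non-gradient expanders is known in dimension two \cite{TY,PT}.

We use the following results of Koch and Lamm \cite[Theorem 4.3]{KL} and Burkhardt-Guim \cite[Theorems 1.5, 2.4 and 2.5]{BG}. Let $g_0$ be a metric on $\R^3$ which is smooth away from the origin and sufficiently close in $L^\infty$ to the Euclidean metric $g_E$.
\begin{itemize}
\item There is a smooth solution $g(t)$, $t>0$, of the Ricci--DeTurck flow $\partial_tg=-2Rc-L_Zg$ with initial data $g_0$, where $Z$ is the DeTurck field relative to $g_E$. It satisfies $|\partial^k(g(t)-g_E)|\leq C_kt^{-k/2}\|g_0-g_E\|_{L^\infty}$ for $k\geq0$.
\item It is the unique solution of the associated integral equation in a ball about $g_E$, for a norm invariant under rotations and parabolic rescalings.
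\item As $t\to0$, $g(t)\to g_0$ in $C^\infty_{\rm loc}(\R^3\setminus\{0\})$. If $R(g_0)\geq0$ on $\R^3\setminus\{0\}$, then $R(g(t))\geq0$ for all $t>0$.
\end{itemize}

\begin{proof}
In spherical coordinates $(r,\vartheta,\varphi)$ on $\R^3$, let
\[
g_c=dr^2+\alpha^2r^2g_{\mathbb S^2},\qquad h=\sin\vartheta\,\cos(\varphi-\log r),\qquad g_0=e^{2\beta h}g_c .
\]
Here $\alpha<1$ is fixed close to $1$, and $\beta>0$ is small. We have $(r\partial_r)^2h=-h$ and $\Delta_{\mathbb S^2}h=-2h$. The formulas for a conformal change give, uniformly on $\R^3\setminus\{0\}$,
\begin{align*}
r^2R(g_0)&=2(\alpha^{-2}-1)+O(\beta),\\
r^2Rc_{g_0}(\partial_r,\partial_r)&=-\beta r^2(\partial_r^2h+\Delta_{g_c}h)+O(\beta^2)=2\beta(1+\alpha^{-2})h+O(\beta^2).
\end{align*}
So, for small $\beta$, we have $R(g_0)>0$, while $Rc_{g_0}(\partial_r,\partial_r)<0$ where $h=-1$.

Let $g(t)$ be the solution described above, and let $\Psi_s$ be the flow of $T=r\partial_r+\partial_\varphi$. The map $\Psi_s$ is a rotation composed with dilation by $e^s$, and $\Psi_s^*g_0=e^{2s}g_0$. By uniqueness,
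\[
e^{-2s}\Psi_s^*g(e^{2s}t)=g(t).
\]
Differentiating at $s=0$, $t=1$, we see that $g=g(1)$ satisfies $Rc+\frac12L_Yg=-\frac12g$ with $Y=Z-T/2$.

The metric $g$ is complete, has bounded curvature, and has $R\geq0$. It is homothetic to every $g(t)$, and $Rc(g(t))$ has a negative eigenvalue somewhere for small $t$. So the same holds for $g$. In particular $g$ is not Ricci-flat, and the strong maximum principle gives $R>0$.
\end{proof}

\appendix
\section{Curvature tensors near the cylinder}

\begin{lem}\label{lem:cylinder}
Let $n\geq4$. If $R(S)=1$, $S_-\neq0$, and $S$ is sufficiently close to a cylindrical tensor of scalar curvature $1$, then $\tr(S_-V(S))>0$.
\end{lem}

\begin{proof}
Let $m=n-1$, $\fk=\wedge^2(e_1^\perp)$ and $\fp=e_1\wedge e_1^\perp$, and let $\Pi_0$ be the orthogonal projection onto $\fk$. Write $E=S_-$ and $G=S_+$. If the lemma fails, then after rotating and rescaling there is a sequence $S\to\Pi_0$ with $E\neq0$ and
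\[
J:=\tfrac12\tr(EQ(S))+\frac{|Rc|^2}{R}\|E\|^2\leq0 .
\]
We omit the index of the sequence, and $c$ denotes positive constants independent of it. Since $G=S+E$,
\begin{equation}\label{eq:J}
J=\tr E^3+\tri(E,G,G)-2\tri(E,E,S)-\tri(E,E,E)+\frac{|Rc|^2}{R}\|E\|^2 .
\end{equation}

\noindent{\bf Step 1.}
Let $\Pi$ be the spectral projection of $S$ for the eigenvalues greater than $1/2$. Rotate $S$ so that $t=\|\Pi-\Pi_0\|$ is as small as possible. We still have $t\to0$ and $S\to\Pi_0$. We claim that
\begin{equation}\label{eq:rigid}
\tri(I-\Pi,\Pi,\Pi)\geq ct^2 .
\end{equation}

The image of $\Pi$ is the graph of a linear map $\tau:\fk\to\fp$, and $\Pi-\Pi_0=\tau+\tau^*+O(t^2)$. By minimality, $\Pi-\Pi_0$ is orthogonal to $[\ad_\xi,\Pi_0]$ for all $\xi\in\fp$. Thus, up to an error $O(t^2)$, $\tau$ is orthogonal to the maps $\ad_\xi|_\fk$. Since $\fk=\mathfrak{so}(m)$ is semisimple, Whitehead's lemma $H^1(\fk,\fp)=0$ says that these maps form the kernel of $\tau\mapsto d\tau$, where
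\[
d\tau(A,B)=[A,\tau B]+[\tau A,B]-\tau[A,B].
\]
So $|d\tau|\geq ct$. Finally, $(I-\Pi)[A+\tau A,B+\tau B]=d\tau(A,B)+O(t^2)$ for unit $A,B\in\fk$, and \eqref{eq:rigid} follows.

\smallskip
\noindent{\bf Step 2.}
We decompose operators into blocks with respect to $\fk\oplus\fp$. Since $S$ commutes with $\Pi$, its off-diagonal blocks are $O(t)$. Since $\Pi E=0$, the off-diagonal blocks of $E$ are $O(t\|E\|)$, and its $\fk$-block is $O(t^2\|E\|)$. Choose $e_2,\dots,e_n$ so that the $\fp$-block of $E$ is diagonal in the basis $e_1\wedge e_j$, with entries $x_j\geq0$. Then $|x|\leq\|E\|\leq(1+o(1))|x|$. Below, $j$ and $k$ range from $2$ to $n$.

By invariance under the reflection $e_1\mapsto-e_1$, the form $\tri$ vanishes when one argument is off-diagonal and the other two are block diagonal. Also $[e_1\wedge e_j,e_1\wedge e_k]=\pm e_j\wedge e_k$. Hence $\tri(E,E,E)=O(t^2|x|^3)$ and, with $\lambda_i=Rc(e_i,e_i)$,
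\begin{align*}
2\tri(E,E,S)&=\sum_{j\neq k}K_{jk}x_jx_k+O(t^2|x|^2)\\
&=\sum_j(\lambda_j-K_{1j})x_j^2-\sum_{j<k}K_{jk}(x_j-x_k)^2+O(t^2|x|^2).
\end{align*}

Let $\bar x$ and $\bar\lambda$ be the means of the $x_j$ and the $\lambda_j$. Put $y_j=x_j-\bar x$ and $\nu_j=\lambda_j-\bar\lambda$. Then $|Rc|^2\geq\bar\lambda(R-\lambda_1)+|\nu|^2$ and $\sum_{j<k}(x_j-x_k)^2=m|y|^2$. Moreover, $K_{jk}\to1$ and $\tr E^3\geq\sum x_j^3$. So \eqref{eq:J} gives
\begin{equation}\label{eq:J2}
\begin{split}
J\geq{}&\tri(E,G,G)+\sum_j(x_j+K_{1j})x_j^2-\frac{\bar\lambda\lambda_1}{R}|x|^2-O(t^2|x|^2)\\
&+\Big[(m-o(1))|y|^2-\sum_j\nu_jx_j^2+\frac{|\nu|^2|x|^2}{R}\Big].
\end{split}
\end{equation}

\noindent{\bf Step 3.}
The quantities $x_j,K_{1j},\lambda_1,\nu,t$ tend to zero, and $\tri(E,G,G)\geq0$. Thus $J\leq0$ and \eqref{eq:J2} force $|y|=o(|x|)$, so $x_j=(1+o(1))\bar x$. By the min-max principle, $E$ has $m$ eigenvalues at least $\bar x/2$. As $I-\Pi$ has rank $m$, we get
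\[
E\geq\tfrac12\bar x(I-\Pi),\qquad G=\Pi S\Pi\geq\tfrac12\Pi .
\]
Consequently $\tri(E,G,G)\geq c\bar xt^2$ by \eqref{eq:rigid}, and
\[
K_{1j}=-x_j+O(t^2),\qquad\lambda_1=-m\bar x+O(t^2).
\]

Since $\sum\nu_j=0$ and $R\to m(m-1)$, the bracket in \eqref{eq:J2} is at least
\[
(m-o(1))|y|^2-(2+o(1))\bar x|\nu||y|+\Big(\frac1{m-1}-o(1)\Big)\bar x^2|\nu|^2 .
\]
This is eventually nonnegative, because $m/(m-1)>1$. Therefore
\[
J\geq c\bar xt^2+c\bar x^3-O(\bar x^2t^2)>0
\]
far along the sequence, a contradiction.
\end{proof}

\end{document}
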